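\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{A short proof of the spectral theorem for matrices that are strictly sign-regular for some order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real matrix is strictly sign-regular of order~$k$ ($SSR_k$) if its $k\times k$ minors are all positive or all negative. Alseidi, Margaliot, and Garloff showed that a nonsingular $SSR_k$ matrix has a spectral gap after its $k$th eigenvalue and that its first~$k$ eigenvalues have a product of the same sign as these minors. They also bounded the number of sign variations in combinations of the eigenvectors on either side of the gap.

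This paper gives a short, self-contained proof of their theorem. One inequality and a dimension count yield the gap and both bounds, and a linear deformation yields the sign. Compound matrices, the theorems of Perron and Kronecker, and Jacobi's identity are not needed. Complex eigenvalues and Jordan blocks require no separate treatment.
\end{abstract}

\section{Introduction}

A real matrix is \emph{strictly sign-regular of order~$k$} ($SSR_k$) if there is a sign $\epsilon_k\in\{-1,1\}$ such that $\epsilon_k$ times any of its minors of order~$k$ is positive. It is \emph{strictly sign-regular} ($SSR$) if this holds for every~$k$. The totally positive (TP) matrices are the $SSR$ matrices with every $\epsilon_k$ equal to one.

These matrices control the oscillation of the vectors on which they act. For $y\in\R^n$, write $s^-(y)$ for the number of sign changes among the non-zero entries of~$y$. Write $s^+(y)$ for the largest number of sign changes that can be produced by giving a sign to each zero entry. In particular, $s^-(0)=0$ and $s^+(0)=n-1$. An $SSR$ matrix has the variation diminishing property (VDP): $s^+(Ax)\leq s^-(x)$ for $x\neq0$.

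Gantmacher and Krein~\cite{gk} described the eigenvalues and eigenvectors of $SSR$ matrices. Alseidi, Margaliot, and Garloff~\cite[Theorem~2]{amg} determined what remains of this description when only the minors of one order are controlled. Their result is Theorem~\ref{thm:main} below. We know of two earlier routes to it.

The route taken in~\cite{amg} is that of Gantmacher and Krein. The theorems of Perron and Kronecker are applied to the $k$th compound matrix, whose Perron vector is then identified through the Cauchy--Binet formula. A criterion from~\cite{gk}, extended to conjugate pairs of eigenvectors, gives the upper bound on the sign variations. The lower bound requires a second pass, through the adjugate, Jacobi's identity, and a duality between $s^-$ and~$s^+$.

The other route combines a VDP for $SSR_k$ matrices~\cite{cyclic} with the extension of Perron's theorem to cones of rank~$k$~\cite{fo,kls}; the connection is pointed out in~\cite{amg2}. This gives the gap and the two bounds, but the work is then done by the theorem on cones. The shortest proof of such a theorem that we know is that of Bochi and Gourmelon~\cite[Section~3]{bg}, after an idea of Bonatti. They intersect the iterated images of the cone, show with cross-ratios that the intersection is a subspace, do the same for the inverse map, and then invoke the standard cone criterion for domination. For TP matrices, Elias and Pinkus~\cite{ep} derived the spectral theorem from the VDP, using minors of all orders; see also~\cite[Chapter~5]{pinkus}.

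Our proof also starts from the VDP, which we reprove. It has three further steps: (1)~a short induction compares the forward orbit of any vector with few sign variations and the backward orbit of any vector with many; (2)~a dimension count turns this comparison into the gap and both bounds, with no limiting subspace to construct; and (3)~a linear deformation connects the product of the first~$k$ eigenvalues to a single minor. The only facts taken for granted are elementary properties of determinants and continuous functions, and the Jordan form.

Section~\ref{sec:pre} recalls the VDP, and Section~\ref{sec:main} proves the theorem. Section~\ref{sec:app} notes what the same argument gives for time-varying systems, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:pre}

Fix $k\in\{1,\dots,n-1\}$ and a norm $\|\cdot\|$ on~$\R^n$. We write $A(\alpha|\beta)$ for the minor of~$A$ with rows~$\alpha$ and columns~$\beta$, and a prime for transposition. Let
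\[
C:=\{x\in\R^n: s^-(x)\leq k-1\},\qquad D:=\{y\in\R^n: s^+(y)\geq k\}.
\]
Thus $x\in C$ if and only if $\{1,\dots,n\}$ can be cut into $k$ nonempty intervals on each of which $x$ is nonnegative or nonpositive. Likewise, $y\in D$ if and only if there are indexes $i_0<\dots<i_k$ for which the numbers $(-1)^\ell y_{i_\ell}$ are all nonnegative or all nonpositive.

Hence $C$ and $D$ are closed, and stable under multiplication by any real number. They cover~$\R^n$, since $s^-\leq s^+$. Moreover,
\begin{equation}\label{eq:coord}
x_{k+1}=\dots=x_n=0\ \Rightarrow\ x\in C,\qquad
y_1=\dots=y_k=0\ \Rightarrow\ y\in D.
\end{equation}

The VDP that we need is one implication of~\cite[Theorem~1]{cyclic}. The argument for it is classical, see~\cite[Chapter~V]{gk}.

\begin{Proposition}\label{prop:vdp}
Let $A\in\R^{n\times n}$ be $SSR_k$. If $x\in C$ and $Ax\in D$, then $x=0$.
\end{Proposition}

\begin{proof}
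Let $I_1,\dots,I_k$ be intervals for~$x$ as above, listed from left to right. Write $x=Bc$ with $c\in\R^k$, where column~$\ell$ of $B\in\R^{n\times k}$ is nonnegative, non-zero, and supported in~$I_\ell$. (If $x$ vanishes on~$I_\ell$, take any such column and $c_\ell=0$.) By multilinearity, the minor of $G:=AB$ in any $k$ rows~$\alpha$ equals
\[
\sum_{j_1\in I_1,\dots,j_k\in I_k} b_{j_11}\cdots b_{j_kk}\,A(\alpha|j_1\dots j_k),
\]
so it is non-zero and has the sign~$\epsilon_k$.

Let $i_0<\dots<i_k$ be indexes as above for $y:=Ax=Gc\in D$. These rows of $\begin{bmatrix}y&G\end{bmatrix}$ form a singular matrix. Expansion along its first column gives $\sum_{\ell=0}^k(-1)^\ell y_{i_\ell}g_\ell=0$, where each $g_\ell$ is a minor of~$G$ of order~$k$. No two terms have opposite signs, so every $y_{i_\ell}$ is zero. Any $k$ rows of~$G$ are linearly independent, so $c=0$ and $x=0$.
\end{proof}

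Since $C\cup D=\R^n$ and $0\in C\cap D$, it follows that
\begin{equation}\label{eq:inv}
x\in C\ \Rightarrow\ Ax\in C,\qquad Ay\in D\ \Rightarrow\ y\in D.
\end{equation}

\section{Main Results}\label{sec:main}

Let $A\in\R^{n\times n}$ be nonsingular. List its eigenvalues with multiplicity, keeping conjugate pairs adjacent, so that
\[
|\lambda_1|\geq\dots\geq|\lambda_n|>0.
\]
For $r\geq0$, let $E_r$ [$F_r$] be the set of real vectors in the sum of the generalized eigenspaces with $|\lambda|\geq r$ [$|\lambda|\leq r$]. This is an invariant subspace of~$\R^n$ whose dimension is the number of such eigenvalues. If $r,\rho>0$, $x\in F_r$, and $y\in E_\rho$, then the Jordan form gives
\begin{equation}\label{eq:jordan}
\|A^mx\|=O(m^nr^m),\qquad \|A^{-m}y\|=O(m^n\rho^{-m})\qquad\text{as }m\to\infty.
\end{equation}

The next result is the main step. Estimates such as~\eqref{eq:key} in its proof are known under the names domination and exponential separation~\cite{bg}. The idea of tracking how far one can move along a line without leaving the cone goes back to Birkhoff~\cite{birkhoff}, and also underlies the arguments in~\cite{bg,ep}.

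\begin{Proposition}\label{prop:key}
Let $A$ be nonsingular and $SSR_k$, and let $r,\rho>0$. If there are non-zero vectors $x\in C\cap F_r$ and $y\in D\cap E_\rho$, then $r>\rho$.
\end{Proposition}

\begin{proof}
The set $K:=AC$ is closed, and $K\cap D=\{0\}$ by Proposition~\ref{prop:vdp}. Thus $\|a+b\|$ has a positive minimum over the compact set of pairs $(a,b)\in K\times D$ with $\|a\|+\|b\|=1$. Pick $\delta>0$ below this minimum. By homogeneity,
\begin{equation}\label{eq:sep}
\|a+b\|>\delta(\|a\|+\|b\|)\quad\text{for all $a\in K$, $b\in D$, not both zero.}
\end{equation}
Consequently,
\begin{equation}\label{eq:ball}
a\in K,\ \ \|e\|\leq\delta\|a\|\quad\Rightarrow\quad a+e\in C,
\end{equation}
as otherwise $b:=-(a+e)$ would be a non-zero vector in~$D$ violating~\eqref{eq:sep}. With $\gamma:=1+\delta^2$, we obtain
\begin{equation}\label{eq:step}
a\in K,\ \ b\in D,\ \ a+b\in K\quad\Rightarrow\quad a+\gamma b\in C.
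\end{equation}
Indeed, $\|\delta^2b\|\leq\delta\|a+b\|$ by~\eqref{eq:sep}, so~\eqref{eq:ball} allows us to add $\delta^2b$ to $a+b$.

Replacing $x$ by~$Ax$, we may assume that $x\in K$. Fix $m\geq1$, put $t:=\delta\|x\|/\|A^{-m}y\|$, and let
\[
z^i:=A^ix+\gamma^i tA^{i-m}y,\qquad i=0,\dots,m.
\]
By~\eqref{eq:inv}, the first summand always lies in~$K$ and the second in~$D$. We have $z^0\in C$ by~\eqref{eq:ball}. If $z^i\in C$ and $i<m$, then $Az^i=A^{i+1}x+\gamma^itA^{i+1-m}y$ lies in~$K$, so $z^{i+1}\in C$ by~\eqref{eq:step}. Hence every $z^i$ lies in~$C$.

Now apply~\eqref{eq:sep} to $a:=Az^{m-1}$ and $b:=-\gamma^{m-1}ty$, whose sum is~$A^mx$. This gives $\|A^mx\|>\delta\gamma^{m-1}t\|y\|$, that is,
\begin{equation}\label{eq:key}
\|A^mx\|\,\|A^{-m}y\|>\delta^2\gamma^{m-1}\|x\|\,\|y\|.
\end{equation}
Taking $m$th roots, letting $m\to\infty$, and using~\eqref{eq:jordan}, we get $r/\rho\geq\gamma>1$.
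\end{proof}

\subsection{Matrices that are $SSR_k$ for one value of $k$}

To state the theorem in the terms of~\cite{amg}, choose a basis $v^1,\dots,v^n$ of~$\C^n$ in which $v^i$ is an eigenvector for~$\lambda_i$, generalized if necessary. We take each $v^i$ to be either real or one of two adjacent conjugate vectors. Replacing each conjugate pair by its real and imaginary parts gives real vectors $u^1,\dots,u^n$. Coefficients $c_p,\dots,c_q\in\C$ \emph{match} $v^p,\dots,v^q$ if they are not all zero and $\sum_{i=p}^qc_iv^i$ is real.

\begin{Theorem}[{\cite[Theorem~2]{amg}}]\label{thm:main}
Let $A\in\R^{n\times n}$ be nonsingular and $SSR_k$, where $1\leq k\leq n-1$. Put $E:=E_{|\lambda_k|}$ and $F:=F_{|\lambda_{k+1}|}$.
\begin{enumerate}[(i)]
\item The number $\epsilon_k\lambda_1\cdots\lambda_k$ is real and positive.
\item We have $|\lambda_k|>|\lambda_{k+1}|$.
\item Every non-zero $x\in E$ has $s^+(x)\leq k-1$, and every non-zero $y\in F$ has $s^-(y)\geq k$. In particular, if $1\leq p\leq k<q\leq n$ and the coefficients in each sum match its vectors, then
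\begin{equation}\label{eq:signs}
s^+\Big(\sum_{i=p}^kc_iv^i\Big)\leq k-1,\qquad
s^-\Big(\sum_{i=k+1}^qc_iv^i\Big)\geq k.
\end{equation}
\item The vectors $u^1,\dots,u^k$ form a basis of~$E$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem:conv}
In~\cite{amg} the $v^i$ are ordinary eigenvectors, and their independence is not explicitly assumed. For any such list the sums in~\eqref{eq:signs} still lie in $E$ and~$F$, so~(iii) gives each bound whenever its sum is non-zero. Likewise, the proof of~(iv) applies whenever $v^1,\dots,v^k$ are independent over~$\C$. Both provisos are necessary: the zero vector violates both bounds, and $u^1,\dots,u^k$ have the same complex span as $v^1,\dots,v^k$. Thus nothing is lost by our convention. Example~\ref{exa} shows that it is needed.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r:=|\lambda_k|$ and $\rho:=|\lambda_{k+1}|$. Since $\dim F_r\geq n-k+1$, some non-zero $x\in F_r$ has its last $n-k$ entries zero. Since $\dim E_\rho\geq k+1$, some non-zero $y\in E_\rho$ has its first $k$ entries zero. By~\eqref{eq:coord}, $x\in C$ and $y\in D$. Proposition~\ref{prop:key} gives $r>\rho$, which is~(ii).

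By the same proposition, a non-zero vector in $D\cap E_r$, paired with~$x$, would give $r>r$. A non-zero vector in $C\cap F_\rho$, paired with~$y$, would give $\rho>\rho$. Hence $D\cap E=C\cap F=\{0\}$. This is~(iii), as the sums in~\eqref{eq:signs} are non-zero vectors of $E$ and~$F$, respectively.

By~(ii), $\dim E=k$ and $v^k,v^{k+1}$ are not a conjugate pair. So $u^1,\dots,u^k$ lie in~$E$ and have the same complex span as $v^1,\dots,v^k$. This proves~(iv).

It remains to prove~(i). By~\eqref{eq:coord} and $D\cap E=\{0\}$, a vector in~$E$ is determined by its first $k$ entries. Thus
\[
E=\left\{\begin{bmatrix}c\\Xc\end{bmatrix}:c\in\R^k\right\}
\]
for some $X\in\R^{(n-k)\times k}$. Write the first $k$ rows of~$A$ as $\begin{bmatrix}A_{11}&A_{12}\end{bmatrix}$ with $A_{11}$ square, and let $M(t):=A_{11}+tA_{12}X$. In the coordinates~$c$, the restriction of $A$ to~$E$ is~$M(1)$, so $\det M(1)=\lambda_1\cdots\lambda_k$. On the other hand, $\det M(0)=\det A_{11}$ has the sign~$\epsilon_k$.

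For $t\in[0,1]$ and $c\neq0$, the non-zero vector $z:=\left[\begin{smallmatrix}c\\tXc\end{smallmatrix}\right]$ lies in~$C$: for $t>0$ it has the sign pattern of a vector in~$E$, and for $t=0$ we use~\eqref{eq:coord}. By Proposition~\ref{prop:vdp}, $Az\notin D$. So the first $k$ entries of~$Az$, which form $M(t)c$, are not all zero. Therefore $\det M(t)$ does not vanish on $[0,1]$, and $\det M(1)$ also has the sign~$\epsilon_k$.
\end{proof}

\begin{Example}\label{exa}
The minors of order two of
\[
A=\begin{bmatrix}2&1&0\\0&2&1\\-4&0&5\end{bmatrix}
\]
are $4,2,1,4,10,5,8,4,10$, so $A$ is $SSR_2$ with $\epsilon_2=1$. Its eigenvalues are $4,4,1$. Every eigenvector for the eigenvalue~$4$ is a multiple of $\begin{bmatrix}1&2&4\end{bmatrix}'$, so~(iv) cannot hold with ordinary eigenvectors. The generalized eigenvector $\begin{bmatrix}0&1&4\end{bmatrix}'$ completes a basis of
\[
E=\{x\in\R^3:4x_1-4x_2+x_3=0\}.
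\]
Every non-zero vector in this plane has $s^+\leq1$, while $F$ is spanned by $\begin{bmatrix}1&-1&1\end{bmatrix}'$, which has $s^-=2$. Here $\det M(t)=4+12t$ runs from the leading minor~$4$ to $\lambda_1\lambda_2=16$.
\end{Example}

\begin{Remark}
The proof also works for singular~$A$. Proposition~\ref{prop:vdp} does not use nonsingularity, and it shows that $Ax\neq0$ for non-zero $x\in C$. By compactness, $\|Ax\|\geq\kappa\|x\|$ on~$C$ for some $\kappa>0$. Hence $K$ is closed and, by~\eqref{eq:inv}, $C\cap F_0=\{0\}$. Proposition~\ref{prop:key} then holds with $A^{-1}$ read as the inverse of $A$ on~$E_\rho$. In the proof of the theorem, the existence of~$x$ forces $r>0$. If $\rho=0$, then the two conclusions drawn from~$y$, namely $r>\rho$ and $C\cap F=\{0\}$, are already known. The rest is unchanged. For $k=1$ we thus obtain Perron's theorem for positive matrices as a consequence.
\end{Remark}

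\subsection{Matrices that are $SSR_k$ for every $k$}

As observed in~\cite{amg}, the theorem of Gantmacher and Krein follows by letting $k$ vary. Put $\epsilon_0:=1$.

\begin{Corollary}
Let $A\in\R^{n\times n}$ be $SSR$. Then its eigenvalues are real, $|\lambda_1|>\dots>|\lambda_n|>0$, and $\lambda_k$ has the sign $\epsilon_{k-1}\epsilon_k$. Every non-zero real combination~$v$ of $v^p,\dots,v^q$ satisfies
\[
p-1\leq s^-(v)\leq s^+(v)\leq q-1.
\]
\end{Corollary}

\begin{proof}
Part~(i) of Theorem~\ref{thm:main} also holds for $k=n$, where the product is $\det A$. Dividing consecutive products shows that each eigenvalue is real and has the stated sign. Part~(ii) separates the moduli. Part~(iii) with $k=p-1$ and with $k=q$ gives the two bounds, which are trivial for $p=1$ and $q=n$, respectively.
\end{proof}

\section{An Application to Discrete-Time Dynamical Systems}\label{sec:app}

The derivation of~\eqref{eq:key} does not involve eigenvalues, so the matrix may change at each step. Let $\mathcal A\subset\R^{n\times n}$ be a compact set of nonsingular $SSR_k$ matrices, and consider
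\begin{equation}\label{eq:ltv}
x(i+1)=A(i)x(i),\qquad A(i)\in\mathcal A.
\end{equation}
Exponential separation for such systems is known from~\cite[Section~3]{bg}. In~\cite{amg2} it is deduced from Theorem~\ref{thm:main} for constant~$A(i)$. The argument above gives it directly.

\begin{Corollary}
There is a $\delta>0$, depending only on $\mathcal A$, $k$, and the norm, with the following property. If $m\geq2$ and $x,w$ are non-zero solutions of~\eqref{eq:ltv} with $s^-(x(0))\leq k-1$ and $s^+(w(m))\geq k$, then
\[
\frac{\|w(m)\|}{\|x(m)\|}\leq\frac{1}{\delta^2(1+\delta^2)^{m-2}}\,\frac{\|w(1)\|}{\|x(1)\|}.
\]
\end{Corollary}

\begin{proof}
Let $K:=\bigcup_{A\in\mathcal A}AC$. If $A_jc^j\to a$ with $A_j\in\mathcal A$ and $c^j\in C$, then along a subsequence $A_j\to A\in\mathcal A$ and $c^j\to A^{-1}a\in C$. So $K$ is closed. Since $K\cap D=\{0\}$, statements \eqref{eq:sep}--\eqref{eq:step} hold for this~$K$.

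For $1\leq i\leq m$ we have $x(i)\in K$ and $w(i)\in D$. Put $t:=\delta\|x(1)\|/\|w(1)\|$ and $z^i:=x(i)+\gamma^{i-1}tw(i)$. Then $z^1\in C$ by~\eqref{eq:ball}, and $z^2,\dots,z^m\in C$ by~\eqref{eq:step}. Applying~\eqref{eq:sep} to $a:=A(m-1)z^{m-1}$ and $b:=-\gamma^{m-2}tw(m)$, whose sum is~$x(m)$, gives the claim.
\end{proof}

\section{Conclusions}\label{sec:conc}

The spectral gap of an $SSR_k$ matrix and the two bounds on sign variations are three instances of one comparison, Proposition~\ref{prop:key}. The minors enter only twice: in the proof of the VDP, and through the sign of $\det A_{11}$.

The proof also shows that $|\lambda_k|\geq(1+\delta^2)|\lambda_{k+1}|$ for any $\delta>0$ satisfying~\eqref{eq:sep}. We obtained $\delta$ by compactness. A good explicit choice in terms of the entries and the minors of order~$k$ would give a computable rate of separation for~\eqref{eq:ltv}.

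\end{document}
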